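# Unbounded information backflow in the quantum Zeno limit of a three-level system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the trace-distance non-Markovianity of a decaying level whose ground state is coupled, with strength $g$, to a metastable level. A numerical study of this model reported that memory effects outlive the excited population and vanish when the control freezes the decay. We prove that backflow stops once the excited level is empty, and that the total backflow diverges in the Zeno limit. For a broad class of environments we obtain its sharp asymptotics, uniformly in the observation time, and identify an asymptotically optimal pair of states. The measure is proportional to the excited-state lifetime divided by $g$, with an explicit coefficient. For a Lorentzian of width $\lambda$ it grows as $g/(2\pi\lambda)$, independently of the system–environment coupling. A maximum at intermediate $g$ appears in a finite observation window, and we locate it. The proofs start from the exact dynamics.

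## I. Introduction

Zeno of Elea argued that an arrow which has a definite position at each instant cannot be in flight. Quantum mechanics offers a real version of his argument, since frequent measurements can hold an unstable state in place [1]. A strong coherent coupling can do the same. If the final state of a decay is driven to a third level, the emission line splits into a doublet. The decay slows down when both components move to frequencies where the environment is weak [2–4]. Does a system protected in this way still receive information back from its environment?

The standard quantifier of such backflow is the Breuer–Laine–Piilo (BLP) measure [5]. It has been studied for $\Lambda$ systems [6] and under pulsed and periodic control [7–9]. Mäkelä and Möttönen [10] found that nonsecular terms generate small revivals during the whole relaxation of a weakly coupled qubit. From a second-order master equation they derived an approximate closed formula for the measure, which they checked numerically. A nonzero weak-coupling limit was also found in Ref. [11]. We use the same physical mechanism below.

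The Zeno problem was addressed by Karlsson, Francica, Piilo and Plastina [12]. They took a Lorentzian environment and sampled initial states numerically over the window $\lambda T=20$. They reported that the trace distance oscillates without damping after the excited level has emptied, and that the measure has a maximum in $g$ and then disappears. They also found that the excited and ground states form the optimal pair in all but one of their cases.

Here we solve this problem analytically and for general environments. The undamped oscillations are excluded by an exact bound. The decrease at large $g$ is caused by the finite window, and the full measure diverges. The observed optimal pair is correct in the Zeno limit, and we prove this. Section II gives the exact dynamics and Sec. III defines the measure. The results are in Sec. IV, the conclusions in Sec. V and the proofs in the Appendix.

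## II. Model and Dynamics

The excited level $|a\rangle$ decays to $|b\rangle$, which is resonantly coupled to $|m\rangle$. In the interaction picture the Hamiltonian of Ref. [12] is

$$H(t)=\sum_j\big(g_je^{-i\nu_jt}|a\rangle\langle b|\,a_j+\text{h.c.}\big)+H_C,\qquad H_C=g\big(|b\rangle\langle m|+|m\rangle\langle b|\big),\tag{1}$$

where $\nu_j$ is the detuning of mode $j$ from the $a$–$b$ transition. The environment starts in the vacuum. Its spectral density $J(\nu)$ defines

$$f(t)=\int J(\nu)e^{-i\nu t}d\nu,\qquad \Omega^2=f(0)\in(0,\infty).$$

The Lorentzian has $f(t)=\Omega^2e^{-\lambda|t|}$ with $\Omega^2=\gamma\lambda/2$.

We move to the frame rotating with $H_C$, which leaves trace distances unchanged. With $|\pm\rangle=(|b\rangle\pm|m\rangle)/\sqrt2$, the ket $|b\rangle$ in the coupling becomes

$$|\varphi(t)\rangle=\big(e^{igt}|+\rangle+e^{-igt}|-\rangle\big)/\sqrt2 .$$

The states $|b,0\rangle$ and $|m,0\rangle$ are now stationary. The state $|a,0\rangle$ evolves into $G(t)|a,0\rangle+\sum_j|\psi_j(t)\rangle|1_j\rangle$, where

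$$|\psi_j(t)\rangle=-ig_j^*\int_0^te^{i\nu_jt'}G(t')|\varphi(t')\rangle\,dt'.\tag{2}$$

Define $R=\sum_j|\psi_j\rangle\langle\psi_j|$ and

$$|w(t)\rangle=i\sum_jg_je^{-i\nu_jt}|\psi_j(t)\rangle=\int_0^tf(t-t')G(t')|\varphi(t')\rangle\,dt'.$$

The Schrödinger equation and Eq. (2) give

$$\dot G=-\langle\varphi|w\rangle,\qquad \dot R=G|\varphi\rangle\langle w|+\text{h.c.}\tag{3}$$

Writing $P_a=|a\rangle\langle a|$, the exact channel is

$$\Phi_t(\rho)=K\rho K^\dagger+\rho_{aa}R(t),\qquad K=G(t)P_a+(1-P_a).\tag{4}$$

This solution differs from the printed one in Ref. [12] by a phase. In the original frame, Eq. (2) gives for the amplitude of $|m,1_j\rangle$

$$\mu_j(t)=-g_j^*\int_0^te^{i\nu_jt'}\sin[g(t-t')]\,G(t')\,dt'.$$

The Appendix of Ref. [12] (arXiv version) has the prefactor $-ig_j^*$, which does not satisfy its own equation $\dot\mu_j=-ig\beta_j$. The extra $i$ leaves all populations unchanged. However, it makes the decayed part of the state precess about a different axis from a state prepared in $|b\rangle$, and this produces undamped oscillations of their distance.

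We call the environment **regular** if, for $t\ge0$, $f$ is a finite sum of terms $e^{-i\omega_kt}h_k(t)$ with real $\omega_k$, $h_k\in C^1$, $h_k(\infty)=0$ and

$$\int_0^\infty(1+t)|h_k'(t)|\,dt<\infty .$$

Then $f$ is integrable and $J$ is continuous. The class contains sums of Lorentzians and Gaussians with arbitrary detunings, the densities $\omega^se^{-\omega/\omega_c}$ for every $s>0$, and the semicircular band.

For a regular environment put

$$I_\nu(t)=\int_t^\infty f(u)e^{i\nu u}du,\qquad I_\pm=I_{E\mp g}.$$

The level shift $E$ is any solution of $E=\frac12\mathrm{Im}[I_+(0)+I_-(0)]$. A solution exists because the right side is bounded and continuous in $E$. For even $J$ we take $E=0$. The dressed decay rates, which have the familiar form [3], their sum and their asymmetry are

$$\Gamma_\pm=\mathrm{Re}\,I_\pm(0)=\pi J(E\mp g),\qquad\Gamma=\Gamma_++\Gamma_-,\qquad\eta=\frac{\Gamma_+-\Gamma_-}{\Gamma},\tag{5}$$

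with $\eta=0$ if $\Gamma=0$. As $g\to\infty$, both $E$ and $\Gamma$ are $o(1/g)$ (Appendix, part 2).

## III. Non-Markovianity

For two initial states let $X=\rho_1-\rho_2$, $D(t)=\frac12\|\Phi_tX\|_1$ and $\sigma=\dot D$. The backflow up to time $T$ is

$$N_T(X)=\int_0^T[\sigma(t)]_+\,dt,\qquad [x]_+=\max(x,0).$$

Following Ref. [12], we let $\mathcal N_T$ be its supremum over states supported on $\mathrm{span}\{|a\rangle,|b\rangle\}$. We write $\mathcal N_T^{\rm all}$ for the supremum over all states of the three-level system. The BLP measure proper corresponds to $T=\infty$.

Since $N_T$ is homogeneous in $X$, it suffices to consider orthogonal pairs [13]. For $\mathcal N_T$ these are antipodal points of the Bloch sphere. We call $|a\rangle,|b\rangle$ the polar pair.

For a traceless Hermitian $Y$ one has $\frac12\|Y\|_1=\max_{0\le Q\le1}(-\mathrm{Tr}\,QY)$. The maximum is attained by the projector on the negative eigenspace. Let $Q(t)$ be this projector for $Y(t)=\Phi_tX$. The difference $D(t')+\mathrm{Tr}\,Q(t)Y(t')$ is nonnegative and vanishes at $t'=t$. Hence, for almost every $t$,

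$$\sigma=-\mathrm{Tr}\,Q\dot Y.\tag{6}$$

## IV. Results

We first ask whether backflow can continue without excited population.

**Theorem 1.** *For every spectral density with finite $\Omega$, every $g$ and every pair of initial states,*

$$|\sigma(t)|\le|\dot G(t)|+2\Omega|G(t)|\quad\text{a.e.}\tag{7}$$

*For a Lorentzian the right side decays exponentially. In that case $D(t)$ converges and $\mathcal N_\infty^{\rm all}$ is finite for every $g$.*

Once the excited level is empty, only the local Hamiltonian $H_C$ acts, and it cannot change a trace distance. The long-time source of memory proposed in Ref. [12] therefore does not exist.

The control can instead prolong the period during which backflow is possible. Define the lifetime within the window and a shape factor,

$$\tau=\int_0^Te^{-\Gamma t}dt=\frac{1-e^{-\Gamma T}}{\Gamma},\qquad\kappa(y)=\frac{\operatorname{arsinh}y}{y},\quad\kappa(0)=1.$$

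For $|y|\le1$ we have $0.881<\kappa(y)\le1$. Our main result is the following.

**Theorem 2.** *Fix a regular environment and $T_0>0$. As $g\to\infty$,*

$$\boxed{\ \mathcal N_T=\big(1+o(1)\big)\,\frac{\Omega^2\tau}{\pi g}\,\kappa(\eta\Gamma\tau)\ }\tag{8}$$

*uniformly for $T_0\le T\le\infty$. The backflow of the polar pair has the same asymptotics. In particular,*

$$\mathcal N_\infty=\big(1+o(1)\big)\frac{\Omega^2\,\kappa(\eta)}{\pi g\,\Gamma}\longrightarrow\infty .\tag{9}$$

*For large $g$ there are two cases. If $\Gamma>0$, the level empties and $\mathcal N_\infty$ is finite. If $\Gamma=0$, then $|G(t)|\ge1-O(1/g)$ at all times and $\mathcal N_\infty=\infty$.*

No weak-coupling assumption is made, so the theorem covers both good and bad cavities. In the Zeno regime, unending backflow occurs exactly when population remains trapped. Three examples show how the growth depends on the environment.

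- For a Lorentzian, $\eta=0$ and $\Gamma\sim2\Omega^2\lambda/g^2$. Thus $\mathcal N_\infty\sim g/(2\pi\lambda)$ for every $\gamma$.
- For an Ohmic density with exponential cutoff, only one dressed channel stays open and $|\eta|=1$. Then $\mathcal N_\infty\sim\operatorname{arsinh}(1)\,\Omega^2/[\pi^2gJ(g)]$, which grows exponentially.
- For a regular band of finite width, $\Gamma=0$ at large $g$. Backflow continues forever at the mean rate $\sim\Omega^2/(\pi g)$.

Equation (8) has a simple interpretation. The protected state carries a virtual photon, with weight about $\Omega^2/g^2$ on the level $|m\rangle$. The state prepared in $|b\rangle$ passes through $|m\rangle$ once in every interval $\pi/g$. Each passage lowers and then restores their distinguishability by about $\Omega^2/g^2$, and about $g\tau/\pi$ passages fit into the lifetime.

The divergence is thus an accumulation of small revivals. Indeed, Eq. (A8) shows that the channel stays within $O(1/g)$ of a Lindblad semigroup at all times. A measure that retains only the largest revival [14] therefore tends to zero.

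Allowing initial population in $|m\rangle$ changes little.

**Theorem 3.** *For a regular environment, as $g\to\infty$ and $T\to\infty$ in any manner,*

$$\mathcal N_T\le\mathcal N_T^{\rm all}\le\big(1+o(1)\big)\frac{\Omega^2\tau}{\pi g}.\tag{10}$$

If $J$ is even or has bounded support, then $\eta=0$ at large $g$. In this limit Eq. (8) then holds for $\mathcal N^{\rm all}_T$ as well, and the polar pair is asymptotically optimal among all pairs. For other environments, Eqs. (8) and (10) determine $\mathcal N_T^{\rm all}$ up to a factor $1/\operatorname{arsinh}1<1.135$.

For the Lorentzian we also obtain an error bound at finite $g$.

**Theorem 4.** *For a Lorentzian put $x=g/\lambda$, so that $\Gamma=\gamma/(1+x^2)$. There is an absolute constant $C$ such that, for all $g\ge4\gamma$ and all $T\le\infty$,*

$$\Big|\mathcal N_T-\big(1-e^{-\Gamma T}\big)\frac{x-\arctan x}{2\pi}\Big|\le C\Big(\frac\gamma\lambda+\frac\gamma g\Big).\tag{11}$$

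*The polar pair obeys the same estimate.*

The functional form in Eq. (11) is the one found approximately in Ref. [10] for the spin-boson qubit. Here it follows from the exact dynamics of a different model, with the optimization carried out and the error controlled.

In the bad cavity limit $\gamma\to0$, the full measure tends to $(x-\arctan x)/2\pi$, which is strictly increasing in $g$. A maximum appears when the lifetime exceeds the observation time. To locate it, fix $\gamma$ and $\lambda$ and let $T\to\infty$. Couplings $g\le4\gamma$ give a bounded contribution (Appendix, part 1). For larger $g$, the substitution $y=\gamma T/x^2$ in Eq. (11) gives

$$\sup_g\mathcal N_T\sim\sqrt{\gamma T}\,\max_{y>0}\frac{1-e^{-y}}{2\pi\sqrt y}\approx0.102\sqrt{\gamma T}.$$

The maximizer solves $e^y=1+2y$, which corresponds to $g\approx0.89\,\lambda\sqrt{\gamma T}$. Both the position and the height of the peak go to infinity with the window.

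## V. Conclusions

We have found the Zeno asymptotics of the BLP measure for the controlled three-level system in any regular environment. Backflow requires excited population. The control reduces the rate of backflow as $1/g$, but it extends the lifetime faster than $g$, so the total diverges. The limits of strong control and long observation do not commute: taking $g\to\infty$ first gives zero, and taking $T\to\infty$ first gives infinity.

All statements concern the rotating-wave Hamiltonian (1), which describes a real atom only while $g$ is small compared with its transition frequencies. We have not determined the exact prefactor of $\mathcal N^{\rm all}_T$ for asymmetric environments. It lies between the bounds given by Theorems 2 and 3.

## Appendix

We take $T$ finite. All estimates are uniform in $T$, so the case $T=\infty$ follows by monotone convergence. The symbol $*$ denotes convolution on $[0,t]$, and $L^q$ norms are taken on $(0,T)$ unless stated otherwise. In parts 3 and 4 the constants in $O(\cdot)$ are absolute.

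Exchanging the two states if necessary, we write

$$X=cP_a+|a\rangle\langle\xi|+|\xi\rangle\langle a|+X_{\rm low},\qquad0\le c\le1,\quad\|\xi\|\le1,$$

where $\xi$ and $X_{\rm low}$ belong to the span of $|b\rangle$ and $|m\rangle$. Then

$$Y=c|G|^2P_a+G|a\rangle\langle\xi|+G^*|\xi\rangle\langle a|+X_{\rm low}+cR.\tag{A1}$$

### 1. Proof of Theorem 1

The Cauchy–Schwarz inequality gives $\|w\|\le\Omega\sqrt{\mathrm{Tr}R}\le\Omega$. By Eq. (3), $|\dot G|\le\Omega$ and $\|\dot R\|_1\le2\Omega|G|$. Differentiating Eq. (A1),

$$|\sigma|\le\tfrac12\|\dot Y\|_1\le|G||\dot G|+|\dot G|+\Omega|G|\le|\dot G|+2\Omega|G|.$$

For a Lorentzian, the Laplace transform of $G$ is rational [12], with denominator

$$s^3+2\lambda s^2+(\lambda^2+g^2+\Omega^2)s+\Omega^2\lambda.$$

Its coefficients are positive and $2\lambda(\lambda^2+g^2+\Omega^2)>\Omega^2\lambda$. By the Routh–Hurwitz criterion all roots have negative real part. Hence $G$ and $\dot G$ decay exponentially. By continuity the decay is uniform on bounded ranges of $g$, and $\mathcal N^{\rm all}_\infty$ is bounded on such ranges. ∎

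### 2. The parameters at strong control

Define

$$\chi=\tfrac12[I_+(0)+I_-(0)^*],\qquad\epsilon=\int_0^\infty(|I_+|+|I_-|)\,dt,\qquad\delta=\epsilon+|\chi|/g.$$

Note that $|\chi|\ge\mathrm{Re}\,\chi=\Gamma/2$. For each term of $f$, put $\nu'=\nu-\omega_k$ and integrate by parts:

$$\int_t^\infty h_ke^{i\nu'u}du=\frac i{\nu'}\Big[h_k(t)e^{i\nu't}+\int_t^\infty h_k'e^{i\nu'u}du\Big].$$

As $|\nu|\to\infty$, the last integral tends to zero uniformly in $t$ by the Riemann–Lebesgue lemma. It is dominated by the integrable function $\int_t^\infty|h_k'|$. Therefore

$$I_\nu(t)=\frac i\nu f(t)e^{i\nu t}+o(1/|\nu|)\tag{A2}$$

in both $L^1(0,\infty)$ and $L^\infty(0,\infty)$. Since $|E|\le\int_0^\infty|f|$, it follows that, as $g\to\infty$,

$$E=o(1/g),\qquad\Gamma=o(1/g),\qquad\chi=-i\Omega^2/g+o(1/g),\qquad\delta=O(1/g).\tag{A3}$$

### 3. Control of the time derivative

The measure depends on $\dot Y$, so convergence of the state to a semigroup [15] is not enough. We need an estimate of the derivative in $L^1$. Write $G=e^{-iEt}z$ and $\zeta=e^{-\Gamma t/2}$, and define

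$$S(v)=v|+\rangle\langle-|+\text{h.c.},\qquad B(t)=\Gamma_+|+\rangle\langle+|+\Gamma_-|-\rangle\langle-|+S(\chi e^{2igt}).$$

**Lemma 1.** *If $\epsilon\le1/4$, then for $q=1,\infty$*

$$\|z-\zeta\|_{L^q}\le3\epsilon\|\zeta\|_{L^q},\qquad\|\dot z+\tfrac\Gamma2z\|_{L^1}\le3\epsilon,\qquad\int_0^T\big\|\dot R-|z|^2B\big\|_1dt=O(\epsilon).$$

*Proof.* The components of $w$ are $\langle\pm|w\rangle=e^{i(\pm g-E)t}A_\pm/\sqrt2$, where

$$A_\pm(t)=\int_0^tf(u)e^{i(E\mp g)u}z(t-u)\,du=I_\pm(0)z-I_\pm-I_\pm*\dot z.\tag{A4}$$

The last form follows by integration by parts, using $z(0)=1$. Equation (3) becomes

$$\dot z=iEz-\tfrac12(A_++A_-),\quad\dot R_{\pm\pm}=\mathrm{Re}(z^*A_\pm),\quad\dot R_{+-}=\tfrac12e^{2igt}(z^*A_++zA_-^*).\tag{A5}$$

Put $I=(I_++I_-)/2$. The choice of $E$ gives $I(0)=\Gamma/2+iE$, so

$$\dot z=-\tfrac\Gamma2z+I+I*\dot z.$$

The resolvent kernel $k=\sum_{n\ge1}I^{*n}$ satisfies $\|k\|_{L^1}\le\epsilon$. Solving for $\dot z$ and then integrating gives

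$$\dot z+\tfrac\Gamma2z=k-\tfrac\Gamma2k*z,\qquad z-\zeta=\zeta*k-\tfrac\Gamma2\zeta*k*z.\tag{A6}$$

Since $\frac\Gamma2\|\zeta\|_{L^1}\le1$, Young's inequality yields $\|z-\zeta\|_{L^q}\le\epsilon(\|\zeta\|_{L^q}+\|z\|_{L^q})$. This implies the first claim.

Next, $\|\zeta\|_{L^1}\le2\tau$ and $\Gamma\tau\le1$, so $\|z\|_{L^1}\le4\tau$. The first identity in Eq. (A6) now gives the second claim. Using also $|z|\le1$, we record

$$\|z\|_{L^1}\le4\tau,\qquad\|\dot z\|_{L^1}\le2\Gamma\tau+3\epsilon\le3,\qquad\big\||z|^2-\zeta^2\big\|_{L^1}\le12\epsilon\tau.\tag{A7}$$

Equation (A4) then gives $\|A_\pm-I_\pm(0)z\|_{L^1}\le4\epsilon$. Inserting this in Eq. (A5) proves the third claim. ∎

From now on we replace $G$ by $z$ in Eq. (A1), which is a unitary change of frame. Put $p=e^{-\Gamma t}$ and $r=1-p$. Let $Y_0$ be Eq. (A1) with $z$ replaced by $\zeta$ and $R$ replaced by

$$R_0=\tfrac r2\big[(1+\eta)|+\rangle\langle+|+(1-\eta)|-\rangle\langle-|\big].$$

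This is the solution of a Lindblad equation with jumps $|\pm\rangle\langle a|$ at rates $\Gamma_\pm$. Integrate the third estimate of Lemma 1 and use Eq. (A7). One integration by parts shows that the oscillating entry contributes $O(|\chi|/g)$. Thus

$$\sup_t\|Y-Y_0\|_1=O(\delta).\tag{A8}$$

Lemma 1 also gives

$$\dot Y=-\tfrac\Gamma2\{P_a,Y\}+c|z|^2B+\mathcal E,\qquad\int_0^T\|\mathcal E\|_1dt=O(\epsilon).\tag{A9}$$

Since $\mathrm{Tr}\,Q\{P_a,Y\}=2\langle a|QY|a\rangle\le0$, Eq. (6) implies

$$\sigma\le-c|z|^2\,\mathrm{Tr}\,QB-\mathrm{Tr}\,Q\mathcal E.\tag{A10}$$

Equality holds for the polar pair, because $Q|a\rangle=0$ in that case.

### 4. Averaging over the fast phase

In parts 4–7 the initial states are antipodal on the Bloch sphere of $|a\rangle,|b\rangle$. After absorbing a phase in $|a\rangle$,

$$X=c\big(P_a-|b\rangle\langle b|\big)+s\big(|a\rangle\langle b|+|b\rangle\langle a|\big),\qquad s=\sqrt{1-c^2}.$$

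Let $Q_0(t)$ be the projector on the negative eigenspace of $Y_0(t)$, and define

$$\mathcal M(Q)=\frac1{2\pi}\int_0^{2\pi}\big[2|\chi||Q_{+-}|\cos\theta-\Gamma_+Q_{++}-\Gamma_-Q_{--}\big]_+d\theta.$$

**Lemma 2.** *If $\epsilon\le1/4$, then*

$$N_T(X)\le\int_0^Te^{-\Gamma t}c\,\mathcal M(Q_0(t))\,dt+O\big(\delta(1+|\chi|\tau)\big).$$

*For the polar pair this is an equality, with an error of the same order.*

*Proof.* For $c=0$ the claim follows from Eq. (A10), so let $c>0$. Both $Y$ and $Y_0$ are a positive operator minus a positive operator of rank at most one. Each therefore has at most one negative eigenvalue. Since $\langle b|Y_0|b\rangle=-c(1-r/2)$, the operator $Y_0$ has a unit eigenvector $y$ with eigenvalue $-\mu\le-c/2$.

We use the Davis–Kahan argument [16]. Let $Y'$ be Hermitian with at most one negative eigenvalue, and let $Q'$ be its negative projector. We claim that

$$c\|Q'-Q_0\|\le4\|Y'-Y_0\|.\tag{A11}$$

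This is trivial if $c\le4\|Y'-Y_0\|$. Otherwise $\langle b|Y'|b\rangle<0$, so $Q'$ has rank one. We have

$$(1-Q')(Y'+\mu)y=(1-Q')(Y'-Y_0)y,$$

and $Y'\ge0$ on the range of $1-Q'$. Hence $\mu\|Q'-Q_0\|=\mu\|(1-Q')y\|\le\|Y'-Y_0\|$, which proves the claim.

Taking $Y'=Y(t)$ gives $c\|Q-Q_0\|=O(\delta)$. Together with Eq. (A7) and $\|B\|_1=O(|\chi|)$, this allows us to replace $c|z|^2Q$ by $cpQ_0$ in Eq. (A10). The integrated error is $O(\delta|\chi|\tau)$.

The entries of $Y_0$ are bounded and monotone in $t$. Taking $Y'=Y_0(t')$ in Eq. (A11) shows that $cpQ_0$ has total variation $O(1)$. Now freeze $cpQ_0$ on each period $\pi/g$ of $B$. The mean of $[-\mathrm{Tr}\,Q_0B]_+$ over such a period is $\mathcal M(Q_0)$. The freezing and the last incomplete period cost $O(|\chi|/g)$ in total. ∎

### 5. The optimal direction

**Lemma 3.** *At every time, $2c|(Q_0)_{+-}|\le(1+\eta^2r^2)^{-1/2}$, with equality for $c=1$.*

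*Proof.* Let $c>0$ and put $\beta=\eta r/2$. In the basis $a,b,m$,

$$Y_0-\frac{cr}2=\begin{pmatrix}c(p-r/2)&s\sqrt p&0\\ s\sqrt p&-c&c\beta\\0&c\beta&0\end{pmatrix}.$$

Its lowest eigenvalue is $-\Lambda$, where $\Lambda=\mu+cr/2$. The eigenvector $y$ can be taken real. The last row gives $y_m=-uy_b$ with $u=c\beta/\Lambda$, and $|u|<1$. Therefore

$$2|(Q_0)_{+-}|=y_b^2-y_m^2\le W(u),\qquad W(u)=\frac{1-u^2}{1+u^2}.$$

For $c=1$ we have $y_a=0$, so this is an equality. In that case

$$\Lambda_1=\tfrac12\big(1+\sqrt{1+4\beta^2}\big)\ge1,\qquad\Lambda_1(\Lambda_1-1)=\beta^2.$$

The corresponding $u_1=\beta/\Lambda_1$ satisfies $|u_1|\le\sqrt2-1$ and $W(u_1)=(1+\eta^2r^2)^{-1/2}$.

We next show that $\Lambda\le\Lambda_1$ for every $c$. Add $\Lambda_1$ times the identity to the matrix above. Its $aa$ and $mm$ entries are then positive, and the Schur complement on $b$ is

$$s^2\Lambda_1+c^2-c-\frac{s^2p}{\Lambda_1+c(p-r/2)}\ \ge\ 1-c-\frac{s^2}{1+c}=0.$$

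Here we used $\Lambda_1\ge1$ and $1+c(p-r/2)\ge(1+c)p$. The shifted matrix is thus positive semidefinite, which proves $\Lambda\le\Lambda_1$.

It follows that $|u|\ge c|u_1|$. The function $W$ decreases with $|u|$. The function $vW(v)$ increases on $[0,\sqrt2-1]$, since its derivative is $(1-4v^2-v^4)/(1+v^2)^2$. Hence $cW(u)\le cW(cu_1)\le W(u_1)$. ∎

### 6. Proof of Theorem 2

*Long windows.* We have $\mathcal M(Q)=2|\chi||Q_{+-}|/\pi+O(\Gamma)$. The substitution $r=1-e^{-\Gamma t}$ gives

$$\int_0^T\frac{e^{-\Gamma t}\,dt}{\sqrt{1+\eta^2r^2}}=\tau\,\kappa(\eta\Gamma\tau),$$

and this also holds trivially for $\Gamma=0$. Lemmas 2 and 3 with Eq. (A3) yield

$$\mathcal N_T=\frac{\Omega^2\tau}{\pi g}\big[\kappa(\eta\Gamma\tau)+o(1)+O(1/\tau)\big],\tag{A12}$$

uniformly in $T$. The same formula holds for the polar pair.

The lifetime $\tau$ increases with $T$ and tends to $T$ as $g\to\infty$ at fixed $T$. The last error is therefore as small as we wish for $T\ge T_1$, provided that $T_1$ and then $g$ are chosen large. It remains to treat $T_0\le T\le T_1$.

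*Bounded windows.* The identity $k=I+k*I$ and Eq. (A2) give $\sup|k|=O(1/g)$. By Eq. (A6), $\dot z=O(1/g)$ uniformly. On $[0,T_1]$, Eqs. (A2) and (A4) then give

$$A_\pm=\mp\frac ig\big[\Omega^2-f(t)e^{\mp igt}\big]+o(1/g).$$

By Eq. (A5), $\dot R=O(1/g)$ and

$$\dot z=-\frac{f(t)\sin gt}g+o(1/g),\qquad\dot R_{bb}=\frac{\Omega^2\sin2gt}g+o(1/g).$$

Thus $Y\to X$ uniformly. Since $Y$ has at most one negative eigenvalue, $Q$ tends uniformly to the projector on the negative eigenvector of $X$,

$$-\sqrt{\tfrac{1-c}2}\,|a\rangle+\sqrt{\tfrac{1+c}2}\,|b\rangle .$$

Equation (6) becomes

$$\sigma=-\frac1g\Big[(1-c)\,\mathrm{Re}f(t)\sin gt+\frac{c(1+c)}2\,\Omega^2\sin2gt\Big]+o(1/g).$$

We bound the positive part term by term and average over the fast phase. Since $|f|\le\Omega^2$,

$$N_T(X)\le\frac{\Omega^2T}{\pi g}\Big[1-\frac{c(1-c)}2+o(1)\Big],$$

with equality for $c=1$. On this range $\tau/T\to1$ and $\Gamma\tau\to0$, so Eq. (8) follows.

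Equation (9) follows from Eq. (8) and $g\Gamma\to0$. If $\Gamma>0$, then $z$ and $\dot z$ are integrable on $(0,\infty)$ by Eq. (A7), so $z\to0$. If $\Gamma=0$, Lemma 1 gives $|z|\ge1-3\epsilon$. ∎

### 7. Proof of Theorem 4

For the Lorentzian,

$$E=\eta=0,\qquad\chi=\frac{\Omega^2}{\lambda+ig},\qquad\epsilon=\frac\gamma{\sqrt{\lambda^2+g^2}},\qquad\frac{2|\chi|}\Gamma=\sqrt{1+x^2}.$$

The condition $g\ge4\gamma$ ensures $\epsilon\le1/4$. In part 5 we now have $y_m=0$. Thus $(Q_0)_{++}=(Q_0)_{--}=|(Q_0)_{+-}|=y_b^2/2$, and

$$\mathcal M(Q_0)=\frac{y_b^2}{2\pi}\int_0^{2\pi}\big[|\chi|\cos\theta-\tfrac\Gamma2\big]_+d\theta=y_b^2\,\Gamma\,\frac{x-\arctan x}{2\pi}.$$

We have $cy_b^2\le1$, with equality for the polar pair. Finally, $\tau\le1/\Gamma$ gives

$$\delta(1+|\chi|\tau)\le\frac32\Big(\frac\gamma\lambda+\frac\gamma{2g}\Big),$$

and Lemma 2 proves Eq. (11). ∎

### 8. Proof of Theorem 3

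For general pairs, eigenvalues of $Y$ may pass through zero and $Q$ need not vary slowly. We use convexity instead.

**Lemma 4.** *If $F:\mathbb C\to\mathbb R$ is convex and 1-Lipschitz, its total rise once around a circle of radius $\rho$ is at most $2\rho$.*

*Proof.* By scaling, take the unit circle. Convolution with a Gaussian preserves the hypotheses, and variation is lower semicontinuous under uniform convergence. We may therefore assume that $F$ is real analytic. Then $F(e^{i\theta})$ is constant or has finitely many monotone arcs.

At a local maximum $\theta_0$ the gradient is radial and has length at most one. Convexity gives

$$F(e^{i\theta_0})-F(e^{i\theta})\le1-\cos(\theta-\theta_0).$$

Each monotone arc has a maximum at one end. An arc of length $\ell_i$ therefore changes $F$ by at most $2\sin^2(\ell_i/2)$.

The total rise equals the total fall, and either the rising or the falling arcs have total length at most $\pi$. Since $\sin^2$ is superadditive on $[0,\pi/2]$, these arcs contribute at most $2$. ∎

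Cover $[0,T]$ by periods $[t_n,t_n+\pi/g]$ with $t_n=n\pi/g$. On period $n$ define

$$\theta=2gt+\arg\chi,\qquad\rho_n=\frac{c|z(t_n)|^2|\chi|}{2g},\qquad d_n=\int_{t_n}^{t_n+\pi/g}\big\|\dot Y-2g\rho_nS(e^{i\theta})\big\|_1dt.$$

Equations (A7) and (A9), together with $|\chi|/g\to0$, give for $g,T\to\infty$

$$\sum_nd_n=O(\Gamma\tau+\epsilon),\qquad\sum_n\rho_n\le\big(1+o(1)\big)\frac{|\chi|\tau}{2\pi}.\tag{A13}$$

The second bound compares a Riemann sum of $|z|^2$ with its integral, using $\|\dot z\|_{L^1}\le3$.

Throughout period $n$, the operator $Y$ lies within trace norm $d_n$ of

$$Z_n(\theta)=Z_n^0+\rho_nS(-ie^{i\theta}),$$

where the traceless constant $Z_n^0$ is fixed by matching at $t_n$. Put $F_n(\theta)=\frac12\|Z_n(\theta)\|_1$. The map $v\mapsto\frac12\|Z_n^0+S(v)\|_1$ is convex and 1-Lipschitz. By Lemma 4, $F_n$ rises by at most $2\rho_n$ per period.

Fix $0<u<1$. The variational formula of Sec. III and the optimality of $Q=Q(t)$ for $Y(t)$ give

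$$F_n(\theta+u)\ge-\mathrm{Tr}\,QZ_n(\theta+u),\qquad F_n(\theta)\le-\mathrm{Tr}\,QZ_n(\theta)+2d_n.$$

Subtract these inequalities and use $|\mathrm{Tr}\,QS(v)|\le|v|$ to bound the Taylor remainder:

$$-\rho_n\mathrm{Tr}\,QS(e^{i\theta})\le\frac{F_n(\theta+u)-F_n(\theta)}u+\frac{\rho_nu}2+\frac{2d_n}u.$$

The positive part of the difference quotient has integral at most $2\rho_n$ over $\theta\in[0,2\pi]$. By Eq. (6), the backflow in period $n$ is therefore at most

$$(2+\pi u)\rho_n+(1+4\pi/u)\,d_n.$$

Summing with Eq. (A13), we obtain, uniformly in $X$,

$$N_T(X)\le\frac{|\chi|\tau}\pi\Big[1+\frac{\pi u}2+o(1)+O\Big(\frac{\Gamma\tau+\epsilon}{u|\chi|\tau}\Big)\Big].$$

As $g,T\to\infty$ we have $\tau\to\infty$, and the last term vanishes by Eq. (A3). Letting $u\to0$ proves Eq. (10). ∎

## References

[1] B. Misra and E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).

[2] E. Mihokova, S. Pascazio and L. S. Schulman, Phys. Rev. A **56**, 25 (1997).

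[3] P. Facchi and S. Pascazio, Phys. Rev. A **62**, 023804 (2000).

[4] C. N. Christensen, J. Iles-Smith, T. S. Petersen, J. Mørk and D. P. S. McCutcheon, arXiv:1706.07069.

[5] H.-P. Breuer, E.-M. Laine and J. Piilo, Phys. Rev. Lett. **103**, 210401 (2009).

[6] E.-M. Laine, J. Piilo and H.-P. Breuer, Phys. Rev. A **81**, 062115 (2010); H.-S. Zeng, Y.-K. Ren and Z. He, arXiv:1712.09242.

[7] C. Addis, F. Ciccarello, M. Cascio, G. M. Palma and S. Maniscalco, arXiv:1502.02528.

[8] P. M. Poggi, F. C. Lombardo and D. A. Wisniacki, arXiv:1705.01126.

[9] P. Follia, H.-P. Breuer and B. Vacchini, arXiv:2607.24406.

[10] H. Mäkelä and M. Möttönen, Phys. Rev. A **88**, 052111 (2013).

[11] S. Wenderoth, H.-P. Breuer and M. Thoss, arXiv:2101.09463.

[12] A. Karlsson, F. Francica, J. Piilo and F. Plastina, arXiv:1602.01235; Sci. Rep. **6**, 39061 (2016).

[13] S. Wißmann, A. Karlsson, E.-M. Laine, J. Piilo and H.-P. Breuer, Phys. Rev. A **86**, 062108 (2012).

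[14] C. Pineda, T. Gorin, D. Davalos, D. A. Wisniacki and I. García-Mata, Phys. Rev. A **93**, 022117 (2016).

[15] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974). For corrections to this limit in rotating-wave models, see A. E. Teretenkov, arXiv:2105.02443.

[16] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
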